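\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem{corollary}
\declaretheorem{proposition}
\declaretheorem[numberwithin=section]{lemma}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Xts}{\mathbf{X}_{\triangle\square}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}

\title{A Cartan--Hadamard theorem for weakly modular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Cartan--Hadamard theorem for bucolic complexes to all weakly modular graphs, with no forbidden subgraphs and no finiteness assumption. The triangle-square complex of such a graph is the $2$-skeleton of a contractible complex whose $n$-cells have universally bounded size, and all asymptotic cones of the graph are weakly contractible. In particular, weakly modular groups are of type $F_\infty$. We also prove that the fixed set of a finite group acting on an arbitrary bucolic complex is contractible. This answers the question of Bre\v sar, Chalopin, Chepoi, Gologranc, and Osajda on non-locally-finite bucolic complexes.
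\end{abstract}

\maketitle

\section{Introduction}

A Cartan--Hadamard theorem has two halves. Local conditions on a simply connected space imply a global metric property, and they force the space to be contractible. Bre\v sar, Chalopin, Chepoi, Gologranc, and Osajda \cite{BCCGO} proved such a theorem for \emph{bucolic complexes}, a class containing the CAT(0) cubical and the systolic complexes. The global property is that the $1$-skeleton is a weakly modular graph without induced $K_{2,3}$, $W_4$, and $W_4^-$. Contractibility was obtained for locally-finite complexes.

Chalopin, Chepoi, Hirai, and Osajda \cite{CCHO} later removed the forbidden subgraphs from the first half, which concerns only the $2$-skeleton. The second half has been available only for special classes of weakly modular graphs. Our main result provides it for all of them (the terminology is recalled in Section~\ref{s:prel}).

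\begin{restatable}{theorem}{thmain}\label{t:main}
To every graph $G$ one can assign a CW complex $\bW(G)$, on which $\Aut(G)$ acts by permuting the cells, so that:
\begin{itemize}
\item[(a)] the $2$-skeleton of $\bW(G)$ is the triangle-square complex $\Xts(G)$;
\item[(b)] each $n$-cell has a \emph{support}, which is a connected set of at most $N_n$ vertices, where $N_n$ depends only on $n$;
\item[(c)] the cells supported in a vertex set $A$ form a subcomplex $\bW[A]$, which has finitely many cells of each dimension if $A$ is finite.
\end{itemize}
For a connected graph $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is weakly modular;
\item[(ii)] $G$ is locally weakly modular and $\Xts(G)$ is simply connected;
\item[(iii)] $G$ is locally weakly modular and $\bW(G)$ is contractible.
\end{itemize}
When they hold, $\bW[B]$ is contractible for every ball $B$ of $G$. Moreover, for any connected locally weakly modular graph $G$, the complex $\Xts(G)$ is the $2$-skeleton of an aspherical complex, which has finitely many cells of each dimension if $G$ is finite.
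\end{restatable}

The equivalence of (i) and (ii) is the theorem of \cite{CCHO}; the new content is the topological conclusions. They rest on one metric fact: a small set contained in a ball is contained in a small ball inside that ball. This fact holds at every scale, and so it also gives a continuous version of the theorem.

\begin{restatable}{theorem}{thcones}\label{t:cones}
Let $X$ be an asymptotic cone of a weakly modular graph, or a complete geodesic metric space in which any three points have a median. Then $X$ and all its open balls are $n$-connected for every $n$.
\end{restatable}

\begin{corollary}\label{c:groups}
A group acting geometrically on a weakly modular graph is of type $F_\infty$. In each dimension, its isoperimetric function in the sense of Riley \cite{Ri} is bounded by a polynomial in the volume and the diameter of the sphere to be filled.
\end{corollary}

For bucolic graphs one wants the prism complex itself to be contractible. Whether this, and the fixed prism theorem, hold without local finiteness was left open in \cite[Section~1]{BCCGO}. Both do, in a stronger form.

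\begin{restatable}{theorem}{thbucolic}\label{t:bucolic}
Let a finite group $F$ act by cell automorphisms on a bucolic complex $\bX$, not necessarily locally finite. Then the fixed set $\bX^F$ is contractible. In particular, $\bX$ is contractible and contains an $F$-invariant prism.
\end{restatable}

\begin{corollary}
If a group $\Gamma$ acts on a bucolic complex $\bX$ with finite cell stabilizers, then $\bX$ is a classifying space for proper actions of $\Gamma$.
\end{corollary}

Theorem~\ref{t:main} does not bound the dimension of $\bW(G)$, even when $G$ has bounded degree. The strongest statement one could hope for is that every group acting geometrically on a weakly modular graph has a cocompact classifying space for proper actions. We can neither prove nor disprove this.

\medskip\noindent
{\bf Article's structure.}
Section~\ref{s:prel} fixes the terminology and Section~\ref{s:related} discusses earlier work. The property of balls mentioned above is established in Section~\ref{s:balls}. Theorems~\ref{t:main} and~\ref{t:cones} are deduced from it in Sections~\ref{s:complex} and~\ref{s:cones}. Section~\ref{s:bucolic}, which is independent of these three sections, proves Theorem~\ref{t:bucolic}.

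\section{Preliminaries}\label{s:prel}

\subsection{Graphs}
Graphs are simple and may have vertices of infinite degree. We write $x\sim y$ for adjacency, $d$ for the distance, $B_r(u)$ for the closed ball, and
\[
I(x,y)=\{z: d(x,z)+d(z,y)=d(x,y)\}
\]
for the interval. The last notation is used in any metric space; a \emph{median} of three points is a common point of their three intervals. We identify a vertex set with the subgraph it induces. A \emph{square} is an induced $4$-cycle. A set is \emph{convex} if it contains the interval between any two of its vertices.

Fix a vertex $u$ of a connected graph, and call $d(u,x)$ the \emph{level} of $x$. An \emph{ancestor} of $x$ is a vertex of $I(u,x)$, and a \emph{parent} of $x$ is an ancestor adjacent to $x$. The graph is \emph{weakly modular} if the following hold for every $u$:
\begin{itemize}
\item[(TC)] two adjacent vertices of the same level have a common parent;
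\item[(QC)] two distinct nonadjacent parents of a vertex have a common parent.
\end{itemize}
It is \emph{locally weakly modular} if these conditions hold whenever the two vertices in question have level $2$.

A subgraph $H$ is \emph{gated} if each vertex $x$ has a \emph{gate} $\pi_H(x)\in H$ that lies in $I(x,y)$ for all $y\in H$. The sets $\pi_H^{-1}(a)$, $a\in H$, are the \emph{fibers} of $H$. We use the following standard facts \cite{DS}. Gated sets are convex, and their nonempty intersections are gated. The map $\pi_H$ is nonexpansive and sends gated sets to gated sets. Finitely many pairwise intersecting gated sets have a common vertex.

\subsection{Complexes}
The \emph{triangle-square complex} $\Xts(G)$ is obtained from $G$ by attaching a $2$-cell to each triangle and each square. By \cite[Theorem~3.1]{CCHO}, if $G$ is connected and locally weakly modular, then the $1$-skeleton $\widetilde G$ of the universal cover of $\Xts(G)$ is weakly modular. Since triangles and squares lift, this cover is $\Xts(\widetilde G)$.

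A group is \emph{of type $F_\infty$} if it has a classifying space with finitely many cells of each dimension. An action on a graph is \emph{geometric} if the graph is locally finite and the action is proper and cocompact. Products of complexes carry the CW topology, and contractible spaces are nonempty.

\subsection{Weakly bridged and bucolic graphs}\label{s:prelbuc}
A weakly modular graph without squares is \emph{weakly bridged}. Its balls are convex, and if it is finite then it is dismantlable \cite[Theorems~A and~B]{ChOs}. Here a finite graph is \emph{dismantlable} if it can be reduced to one vertex by repeatedly deleting a vertex $x$ such that $B_1(x)\subseteq B_1(y)$ for some $y\ne x$. A finite dismantlable graph has a clique invariant under all automorphisms \cite{Po93,HOP}.

A weakly modular graph is \emph{bucolic} if it has no infinite clique and no induced $K_{2,3}$, $4$-wheel $W_4$, or $4$-wheel minus a spoke $W_4^-$. By \cite[Theorem~1]{BCCGO}, a bucolic complex is the \emph{prism complex} of a bucolic graph: its cells are products of simplices, one for each finite induced Cartesian product of cliques.

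Let $G$ be bucolic. The fibers of every gated subgraph of $G$ are gated \cite[Theorem~4.13]{Cha}. Call the gated hull of an edge a \emph{prime}. By \cite[Section~4]{BCCGO}, a prime is a weakly bridged graph in which the neighbors of each vertex form a connected set. A gated set contains the common neighbors of any two of its vertices. It follows that the only gated subsets of a prime are the singletons and the prime itself.

\section{Related work}\label{s:related}

Contractible complexes were constructed in \cite{CCHO} for Helly graphs, for sweakly modular graphs, and for $L_1$-embeddable weakly modular graphs. The weakly bridged case is due to Osajda \cite{Os}. Chepoi, Genevois, and Knauer \cite{CGK} treated mediangle graphs and deduced type $F_\infty$ for the corresponding groups. All these complexes have explicit cells adapted to the class at hand, whereas the cells of $\bW(G)$ are defined by an induction. A specific complex for general weakly modular graphs is proposed in \cite[Chapter~9]{CCHO}, and one built from thick subgraphs is proposed there for pre-median graphs. Our results do not decide whether these two complexes are contractible.

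Weakly modular graphs satisfy a quadratic isoperimetric inequality \cite{CCHO}. Hence weakly modular groups are finitely presented and, by Papasoglu \cite{Pa}, have simply connected asymptotic cones. A quadratic inequality alone does not give higher finiteness properties, as Stallings' group shows \cite{DERY}.

The closest general result is the recent theorem of Misawa, Nishimura, Saito, and Tanaka \cite{MNST} that finite weakly modular graphs have diagonal magnitude homology. It can be viewed as a homological precursor of Theorem~\ref{t:main}: after filtering the bar complex by length, its extension to infinite graphs would give the homological property $FP_\infty$. We do not use it, and our method is different. Contracting a complex one cell at a time follows the treatment of combable groups \cite{Al}. The repeated subdivision in Section~\ref{s:cones} follows \cite{Pa,Ri}. In both places, the property of balls from Section~\ref{s:balls} takes over the role of a combing.

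For locally-finite weakly bridged graphs, the existence and contractibility of fixed sets are due to Chepoi and Osajda \cite{ChOs}. We adapt their contraction onto an invariant simplex. Infinite bridged graphs were studied by Polat \cite{Po00}. Shrinking an orbit to diameter at most two is the strategy of Przytycki \cite{Pr} for systolic complexes, and Lemma~\ref{l:radius} is a weak form, valid for weakly bridged graphs, of Farber's bound on the radius of a bridged graph \cite{Fa}. The coordinates in Section~\ref{s:coord} are those of Chastand \cite{Cha}, and the removal of peripheral parts goes back to the finite case in \cite{BCCGO}.

\section{Balls in weakly modular graphs}\label{s:balls}

In this section $G$ is weakly modular and $u$ is the base vertex. By (TC) and (QC), any two distinct parents of a vertex have a common parent. The first lemma is the usual ladder argument.

\begin{lemma}\label{l:ladder}
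If $x\sim y$ and $a$ is an ancestor of $x$, then $a$ or a parent of $a$ is an ancestor of $y$.
\end{lemma}

\begin{proof}
This is clear if $x$ is a parent of $y$. If $x$ and $y$ have the same level, we may replace $y$ by a common parent of $x$ and $y$. So assume that $y$ is a parent of $x$, and use induction on $d(a,x)$. If $a=x$, then $y$ is the required parent of $a$. Otherwise $a$ is an ancestor of a parent $x'$ of $x$. If $x'=y$, we are done. If not, $x'$ and $y$ have a common parent $y'$, and the induction hypothesis applies to the edge $x'y'$.
\end{proof}

\begin{proposition}\label{p:balls}
\begin{itemize}
\item[(1)] If a connected set $S$ of $m$ vertices lies in a ball $B$, then $S\subseteq B'\subseteq B$ for some ball $B'$ of radius at most $m-1$.
\item[(2)] Any set $S$ of $m$ vertices has a common ancestor $a$ such that $d(a,x)\le (m-1)\diam S$ for all $x\in S$.
\end{itemize}
\end{proposition}

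\begin{proof}
Let $S$ be connected, with $m$ vertices, and let $x_1\in S$. List $S$, starting with $x_1$, so that each later vertex has an earlier neighbor. Applying Lemma~\ref{l:ladder} $m-1$ times, we obtain a common ancestor $a$ of $S$ with
\begin{equation}\label{e:anc}
d(u,a)\ge d(u,x_1)-(m-1).
\end{equation}
For (1), let $u$ be the center of $B$, let $x_1$ have maximal level in $S$, and put $\rho=d(u,x_1)-d(u,a)$. Then $S\subseteq B_\rho(a)\subseteq B$.

For (2), join a vertex $x_1\in S$ of maximal level to the other vertices of $S$ by shortest paths. Apply \eqref{e:anc} to the resulting connected set, which has at most $(m-1)\diam S+1$ vertices.
\end{proof}

\section{The complex $\bW(G)$}\label{s:complex}

In this section we prove the main result.

\thmain*

\subsection{Structure of the construction}
By an \emph{embedding} of graphs we mean an isomorphism onto an induced subgraph. We define the $n$-skeleton $\bW_n(G)$ by induction on $n$, for all graphs at once, so that (b) and (c) hold. An embedding $\iota\colon H\to G$ will identify $\bW_n(H)$, functorially, with the subcomplex $\bW_n[\iota(H)]$ of cells supported in its image. This gives the action of $\Aut(G)$. It also shows that the number of cells of $\bW_n[A]$ is bounded in terms of $n$ and $|A|$, since there are finitely many graphs of a given order.

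Let $\bW_0(G)$ be the vertex set, $\bW_1(G)=G$, and $\bW_2(G)=\Xts(G)$. The support of a cell of these complexes is its vertex set. Along with $\bW_n$, $n\ge 2$, we establish the following property.

\begin{itemize}
\item[(P$_n$)] There is a nondecreasing function $\varphi_n$ with the following property. If $B$ is a ball of a weakly modular graph and $S\subseteq B$ is finite and connected, then there is a connected set $S'$ such that $S\subseteq S'\subseteq B$, $|S'|\le\varphi_n(|S|)$, and the inclusion $\bW_{n-1}[S]\to \bW_n[S']$ is null-homotopic.
\end{itemize}

We call such an $S'$ an \emph{enlargement of $S$ in $B$}. By cellular approximation, every sphere of dimension less than $n$ in $\bW_n[S]$ bounds a disk in $\bW_n[S']$.

\begin{lemma}\label{l:base}
Property \emph{(P$_2$)} holds.
\end{lemma}

\begin{proof}
Let $m=|S|$. By Proposition~\ref{p:balls}(1), we may assume that $B=B_r(u)$ with $r<m$. It suffices to contract the fundamental cycles of a spanning tree of $S$. There are at most $m^2$ of them, each of length at most $m$.

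Consider a nonconstant closed walk of length $\ell$ in $B_k(u)$, $k\ge1$. Replace each edge with both ends at level $k$ by the path through a common parent. Now each vertex $z$ of level $k$ lies on the walk between two of its parents $v,w$. Replace $(v,z,w)$ by $(v)$ if $v=w$, by $(v,w)$ if $v\sim w$, and otherwise by $(v,x,w)$, where $x$ is given by (QC). These homotopies cross triangles and squares of $B_k(u)$. They use at most $2\ell$ new vertices and produce a closed walk of length at most $2\ell$ in $B_{k-1}(u)$. After at most $r$ rounds the walk is constant. Let $S'$ consist of $S$ and all the vertices used.
\end{proof}

\subsection{Pushing down one level}
Assume now that $\bW_n$ has been defined and satisfies (P$_n$), for some $n\ge2$. We regard each cell as a closed disk by means of its characteristic map.

\begin{lemma}\label{l:push}
There is a constant $M$, depending only on $n$, with the following property. Let $G$ be weakly modular, let $r\ge1$, and let $S\subseteq B_r(u)$ be finite and connected. Then there are a map $f\colon \bW_n[S]\to \bW_n(G)$, a homotopy $h$ from the inclusion to $f$ defined on $\bW_{n-1}[S]$, and connected sets $C(e)\subseteq B_{r-1}(u)$ and $D(e)\subseteq B_r(u)$ for the cells $e$ of $\bW_n[S]$, such that:
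\begin{itemize}
\item[(1)] $\supp(e)\cup C(e)\subseteq D(e)$ and $|D(e)|\le M$;
\item[(2)] $f(e)\subseteq \bW_n[C(e)]$, and the union $S^-$ of all sets $C(e)$ is connected;
\item[(3)] $h$ maps $e\times[0,1]$ into $\bW_n[D(e)]$ if $\dim e<n$, and it maps $\partial e\times[0,1]$ into $\bW_n[D(e)]$ if $\dim e=n$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k=\dim e$. For a vertex $x$, let $f(x)$ be a parent of $x$ if $x$ has level $r$, and let $f(x)=x$ otherwise. Put $C(x)=\{f(x)\}$ and $D(x)=\{x,f(x)\}$, and let $h$ move $x$ to $f(x)$ inside $D(x)$.

For $k\ge1$, let $E(e)$ be the set of cells of dimension less than $k$ supported in $\supp(e)$. These cells cover the image of $\partial e$, and their number is bounded in terms of $n$. We will have $C(e')\subseteq C(e)$ and $D(e')\subseteq D(e)$ for all $e'\in E(e)$.

Let $e=xy$ be an edge. Any two parents of a vertex of level $r$ are joined in $B_{r-1}(u)$ by a path of length at most $2$. If $x$ and $y$ both have level $r$, they have a common parent. So in all cases $f(x)$ and $f(y)$ are joined in $B_{r-1}(u)$ by a path of length at most $4$. Map $e$ to this path and let $C(e)$ be its vertex set.

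Let $k\ge 2$. The set $\bigcup_{e'\in E(e)}C(e')$ is connected, because $\supp(e)$ is connected and $E(e)$ contains its vertices and edges. Let $C(e)$ be an enlargement of this set in $B_{r-1}(u)$. Since $k-1<n$, the map $f|_{\partial e}$ extends over $e$ with values in $\bW_n[C(e)]$. The connectivity of $S^-$ follows in the same way from that of $S$.

For $k\ge1$, consider the connected subset
\[
D_0(e)=\supp(e)\cup C(e)\cup\bigcup_{e'\in E(e)}D(e')
\]
of $B_r(u)$. The inclusion, $f$, and $h$ together map the $k$-sphere $\partial(e\times[0,1])$ to $\bW_n[D_0(e)]$. If $k<n$, let $D(e)$ be an enlargement of $D_0(e)$ in $B_r(u)$, and extend $h$ over $e\times[0,1]$ in $\bW_n[D(e)]$. If $k=n$, put $D(e)=D_0(e)$.

In each dimension $k\le n$ we have only taken unions of boundedly many sets and applied (P$_n$). Hence all the sizes are bounded in terms of $n$ alone.
\end{proof}

\subsection{Definition of $\bW_{n+1}$}
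Consider all pairs $(H,A)$ in which $H$ is a connected graph on $\{1,\dots,k\}$ with $k\le\varphi_n(M)$, and $A$ is a nonempty set of vertices such that the inclusion $\bW_{n-1}[A]\to\bW_n(H)$ is null-homotopic. There are finitely many such pairs. For each of them, the homotopy extension property shows that the inclusion $\bW_n[A]\to \bW_n(H)$ is homotopic to a map that factors through $\bW_n[A]/\bW_{n-1}[A]$. This quotient is a finite wedge of $n$-spheres. Choose such a factorization once and for all, and call the resulting maps $s\colon S^n\to\bW_n(H)$ the \emph{spheres of $(H,A)$}.

Let $G$ be any graph. For every pair $(H,A)$, every sphere $s$ of this pair, and every embedding $\iota\colon H\to G$, attach to $\bW_n(G)$ an $(n+1)$-cell along the image of $s$ under $\iota$. Its support is the vertex set of $\iota(H)$. The result is $\bW_{n+1}(G)$. Embeddings act on the new cells by composition with $\iota$, so functoriality, (b), and (c) are preserved. The complex of a one-vertex graph remains a point. By construction we have:

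\begin{itemize}
\item[($*$)] If $|A|\le M$ and $A'$ is an enlargement of $A$ in some ball, then the inclusion $\bW_n[A]\to\bW_{n+1}[A']$ is null-homotopic.
\end{itemize}

\begin{lemma}\label{l:step}
Property \emph{(P$_{n+1}$)} holds.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:balls}(1), we may assume that $B=B_r(u)$ with $r<|S|$. There is nothing to prove if $r=0$. Otherwise, apply Lemma~\ref{l:push}. For each $n$-cell $e$ of $\bW_n[S]$, let $D'(e)$ be an enlargement of $D(e)$ in $B$. By ($*$), the homotopy $h$ extends over $e\times[0,1]$ with values in $\bW_{n+1}[D'(e)]$.

Let $S^+\subseteq B$ be the union of all the sets $D(e)$ and $D'(e)$. It is connected, it contains $S$ and $S^-$, and its size is bounded in terms of $n$ and $|S|$. In $\bW_{n+1}[S^+]$, the inclusion of $\bW_n[S]$ is homotopic to a map into $\bW_n[S^-]$, where $S^-\subseteq B_{r-1}(u)$ is connected.

Repeat this with $S^-$ and $B_{r-1}(u)$. After $r$ rounds we reach the point $\bW_n[\{u\}]$. Let $S'$ be the union of the $r$ sets $S^+$ obtained along the way. Since $r<|S|$, its size is bounded in terms of $n$ and $|S|$.
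\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Put $\bW(G)=\bigcup_n\bW_n(G)$. Let $G$ be weakly modular and let $B$ be a ball. A cellular map $S^k\to\bW[B]$, $k\ge1$, takes values in $\bW_k[S]$ for some finite connected $S\subseteq B$. It is null-homotopic in $\bW[B]$ by (P$_{k+1}$). As $B$ is connected, Whitehead's theorem shows that $\bW[B]$ is contractible. Hence so is $\bW(G)$, an increasing union of such subcomplexes. This proves (i)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is immediate, and (ii)$\Rightarrow$(i) is \cite[Theorem~3.1]{CCHO}.

Finally, let $G$ be connected and locally weakly modular. The group $\Gamma=\pi_1(\Xts(G))$ acts freely on the universal cover $\Xts(\widetilde G)$. An automorphism preserving a cell of dimension at least $3$ fixes the corresponding embedding $\iota$, and thus fixes a vertex. So $\Gamma$ acts freely on the contractible complex $\bW(\widetilde G)$. The quotient is aspherical and has $2$-skeleton $\Xts(G)$. If $G$ is finite, then $\widetilde G$ is locally finite, and by (b) and (c) there are finitely many orbits of cells of each dimension. \qed

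\section{Asymptotic cones}\label{s:cones}

An \emph{asymptotic cone} of $G$ is an ultralimit of pointed metric spaces $(G,d/\lambda_k,o_k)$ with $\lambda_k\to\infty$. It is complete and geodesic.

\thcones*

\subsection{Formal balls}
In both cases of the theorem, $X$ has the following property.

\begin{itemize}
\item[(A)] For every $u\in X$ and every set $S$ of $m$ points, there is a point $a\in\bigcap_{x\in S}I(u,x)$ with $d(a,x)\le 2^m\diam S$ for all $x\in S$.
\end{itemize}

For a cone, pass to the limit in Proposition~\ref{p:balls}(2). If medians exist and $S=\{x_1,\dots,x_m\}$, put $a_1=x_1$ and let $a_{j+1}$ be a median of $u,a_j,x_{j+1}$. Then $d(a_{j+1},x_1)\le 2d(a_j,x_1)+\diam S$, so $a=a_m$ works.

A \emph{formal ball} is a pair $b=(a,\rho)$ with $a\in X$ and $\rho>0$. Let $U(b)$ be the open ball with center $a$ and radius $\rho$. Write $(a,\rho)\le(a',\rho')$ if $d(a,a')+\rho\le\rho'$. This is a partial order, and $b\le b'$ implies $U(b)\subseteq U(b')$.

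\begin{lemma}\label{l:formal}
Let $b_i=(a_i,\rho_i)\le(u,r)$ for $i=1,\dots,m$, and suppose that all the numbers $\rho_i$ and $d(a_i,a_j)$ are at most $\delta$. Then there is a formal ball $b$ of radius at most $(2^m+1)\delta$ with $b_i\le b\le(u,r)$ for all $i$.
\end{lemma}

\begin{proof}
Apply (A) to $u$ and the centers $a_i$, and put $\rho=\max_i(d(a,a_i)+\rho_i)$. Then $d(u,a)+\rho=\max_i(d(u,a_i)+\rho_i)\le r$. Take $b=(a,\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cones}}
It suffices to treat open balls. They are path connected, since $X$ is geodesic. Assume that all of them are $(n-1)$-connected, where $n\ge1$, and let $g\colon S^n\to U(u,r)$ be a map.

\medskip\noindent
{\it Step 1: decreasing the radius.} Let $0<\eta<r$. By compactness, choose $0<\varepsilon\le\min(\eta,r-\eta)$ such that $(g(x),\varepsilon)\le(u,r)$ for all $x$. Triangulate $S^n$ so that the image of each simplex has diameter less than $\varepsilon$. For a vertex $v$, let $g'(v)$ be the point at distance $\min(\eta,d(u,g(v)))$ from $g(v)$ on a geodesic to $u$. Then
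\[
b^-(v):=(g'(v),\varepsilon)\le(u,r-\eta).
\]
By induction on the dimension of a simplex $\sigma$, use Lemma~\ref{l:formal} to choose formal balls as follows.
\begin{itemize}
\item If $\dim\sigma\ge 1$, choose $b^-(\sigma)\le(u,r-\eta)$ above $b^-(\tau)$ for all proper faces $\tau$ of $\sigma$.
\item Choose $b^+(\sigma)\le(u,r)$ above $b^-(\sigma)$, above $(g(v),\varepsilon)$ for all vertices $v$ of $\sigma$, and above $b^+(\tau)$ for all proper faces $\tau$ of $\sigma$.
\end{itemize}
Each choice involves a number of balls bounded in terms of $n$. Each of those balls contains $g(v)$ or $g'(v)$ for a vertex $v$ of $\sigma$, and these points are at most $3\eta$ apart. Hence all the radii are at most $c\eta$, where $c\ge1$ depends only on $n$.

By the induction hypothesis, we can extend $g'$ simplex by simplex so that $g'(\sigma)\subseteq U(b^-(\sigma))$. This gives a map $g'\colon S^n\to U(u,r-\eta)$. In the same way, we construct a homotopy from $g$ to $g'$ on the $(n-1)$-skeleton that sends $\sigma\times[0,1]$ into $U(b^+(\sigma))$. For an $n$-simplex $\sigma$ the cell $\sigma\times[0,1]$ is left unfilled, and its boundary is mapped into $U(b^+(\sigma))$.

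\medskip\noindent
{\it Step 2: halving the radius.} Take $\eta=r/L$ for an integer $L\ge2c$. Apply Step~1 $L-1$ times, with a new triangulation each time. The last sphere lies in $U(u,\eta)$, and we leave the disk it bounds unfilled. Adding a collar inside each unfilled cell, we obtain an extension of $g$ to the disk $D^{n+1}$ minus finitely many open disks, which we call \emph{holes}. Their closures are pairwise disjoint and lie in the interior of $D^{n+1}$. The extension takes values in $U(u,r)$, and it maps the boundary of each hole into $U(b)$ for some $b\le(u,r)$ of radius at most $r/2$.

\medskip\noindent
{\it Step 3: passing to the limit.} By compactness, $g(S^n)\subseteq U(u,r')$ for some $r'<r$. Apply Step~2 with $r'$, then inside each hole with its formal ball, and so on. A point of $D^{n+1}$ that receives no value in this process lies in a nested sequence of holes. The corresponding formal balls decrease and their radii tend to $0$, so their centers converge in the complete space $X$. Map the point to this limit.

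All values on a hole lie in the corresponding closed ball, so the map is continuous at these points. Every other point has a neighborhood on which the map is defined after finitely many stages. We have thus extended $g$ continuously over $D^{n+1}$, with values in the closed ball of radius $r'$ about $u$. Hence $U(u,r)$ is $n$-connected. \qed

\begin{proof}[Proof of Corollary~\ref{c:groups}]
Let $\Gamma$ act geometrically on a weakly modular graph $G$. By Theorem~\ref{t:main}, it acts on the contractible complex $\bW(G)$ with finite cell stabilizers and finitely many orbits of cells of each dimension. So it is of type $F_\infty$ by Brown's criterion \cite{Br}.

The asymptotic cones of $\Gamma$ are homeomorphic to those of $G$, so they are $n$-connected by Theorem~\ref{t:cones}. Riley \cite{Ri} proved that a finitely generated group whose cones are all $n$-connected has $n$-th order isoperimetric function bounded polynomially in the volume and the diameter.
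\end{proof}

\section{Contractibility and fixed points of bucolic complexes}\label{s:bucolic}

The proofs in \cite{BCCGO,ChOs} use the finiteness of convex hulls of finite sets, which fails without local finiteness. We first treat weakly bridged graphs and then assemble the primes.

\subsection{Weakly bridged graphs}
In this subsection $H$ is a weakly bridged graph without infinite cliques, and $F$ is a finite group acting on $H$. The absence of squares has two consequences that we use repeatedly. The common neighbors of two nonadjacent vertices form a clique. Two adjacent vertices outside a clique $C$ have nested neighborhoods in $C$.

\begin{lemma}\label{l:radius}
Suppose that $H$ has diameter $t\ge3$. Then every finite set $T$ of vertices lies in a ball of radius $t-1$.
\end{lemma}

\begin{proof}
Let $d(c,s)=t$. We find a vertex $x$ such that $B_{t-1}(x)$ contains both $s$ and $B_{t-1}(c)$. The lemma then follows by treating the vertices $s\in T$ one at a time.

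Choose $p\in I(c,s)$ with $d(c,p)=3$. For $k=1,2$, let $L_k$ be the set of vertices of $I(c,p)$ at distance $k$ from $c$. Since $B_2(p)$ and $B_2(c)$ are convex, $L_1$ and $L_2$ are cliques, and hence finite. The vertices of $L_1$ have nested neighborhoods in $L_2$, and these neighborhoods cover $L_2$. So some $x\in L_1$ is adjacent to all of $L_2$. Clearly $d(x,s)=t-1$.

Suppose that $d(c,y)\le t-1$ and $d(x,y)=t$. The convex set $K=B_{t-1}(y)$ contains $c$ but not $x$. Hence it contains no vertex $z$ with $x\in I(c,z)$. In particular, $K$ misses $L_2\cup\{p\}$. Take $q\in L_2$. Then $d(y,q)=d(y,p)=t$, so (TC) gives $z\in K$ adjacent to $q$ and $p$. The distance $d(c,z)$ is $2$ or $3$. In the first case $z\in L_2$, and in the second case $x\in I(c,z)$. Both are impossible.
\end{proof}

\begin{lemma}\label{l:hub}
If $H$ is infinite and has diameter $2$, then it has a clique $C$ such that every vertex outside $C$ has a neighbor in $C$.
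\end{lemma}

\begin{proof}
Some vertex has infinite degree. By Ramsey's theorem, its neighborhood contains an infinite independent set. The common neighbors of an infinite independent set $A$ form a clique $C(A)$. As there are no infinite cliques, we can choose $A$ so that $C=C(A)$ is nonempty and maximal under inclusion among these cliques.

Fix $c\in C$, and let $s$ be at distance $2$ from $c$. The common neighbors of $s$ and $c$ form a finite clique $Q$, which contains at most one vertex of $A$. Every other $w\in A$ is at distance $2$ from $s$, so (TC) gives a vertex of $Q$ adjacent to $w$. Hence some $x\in Q$ is adjacent to all vertices of an infinite subset $A'\subseteq A$. Then $C\cup\{x\}\subseteq C(A')$, so $x\in C$ by maximality. Thus $s$ has a neighbor in $C$.
\end{proof}

\begin{lemma}\label{l:clique}
$H$ has a nonempty $F$-invariant clique.
\end{lemma}

\begin{proof}
Choose an orbit $T$ of minimal diameter $t$, and replace $H$ by the invariant weakly bridged graph $\conv(T)$. Since balls are convex, this graph has diameter $t$. If $t\ge3$, then Lemma~\ref{l:radius} gives a vertex $c$ with $T\subseteq B_{t-1}(c)$. By convexity $H\subseteq B_{t-1}(c)$, so the orbit of $c$ has diameter less than $t$, a contradiction. If $t\le1$, then $T$ is a clique.

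Let $t=2$. It suffices to find a finite invariant dismantlable subgraph. If $H$ is finite, take $H$ itself. Otherwise take $S=\bigcup_{g\in F}gC$, where $C$ is given by Lemma~\ref{l:hub}. To dismantle $S$, choose $x\in S\setminus C$ whose neighborhood in $C$ is minimal, and let $c\in C$ be adjacent to $x$. By nestedness, every neighbor of $x$ in $S\setminus C$ is adjacent to $c$. So $x$ can be deleted. Repeating this reduces $S$ to the clique $C$.
\end{proof}

\begin{lemma}\label{l:proj}
Let $K$ be convex, and let $\tau$ be a nonempty clique disjoint from $K$, each vertex of which has a neighbor in $K$. Then the vertices of $K$ adjacent to all of $\tau$ form a nonempty clique $\mathrm{pr}_K(\tau)$.
\end{lemma}

\begin{proof}
By convexity, the neighbors in $K$ of a vertex outside $K$ form a clique. So only nonemptiness needs proof.

First let $\tau=\{x,y\}$, and take $x',y'\in K$ with $x'\sim x$ and $y'\sim y$. We may assume that $x'\nsim y$ and $y'\nsim x$. Then $x'\nsim y'$ because there are no squares, and $d(x',y')=2$ by convexity. By (TC) there is $z$ adjacent to $x',y,y'$, and $z\in K$ by convexity. Both $x$ and $z$ are common neighbors of $x'$ and $y$, so $z\sim x$.

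In general, choose $z\in K$ with as many neighbors in $\tau$ as possible, and suppose that $z\nsim y$ for some $y\in\tau$. Take $x\in\tau$ adjacent to $z$, and $z'\in K$ adjacent to $x$ and $y$. Then $z\sim z'$. Every neighbor $w\in\tau$ of $z$ is adjacent to $z'$, since $w$ and $z'$ are common neighbors of $z$ and $y$. This contradicts the choice of $z$.
\end{proof}

\begin{proposition}\label{p:wb}
The fixed set of $F$ in the clique complex of $H$ is contractible.
\end{proposition}

\begin{proof}
Let $K_0$ be a nonempty invariant clique, and put $K_i=\bigcap_{v\in K_0}B_i(v)$ for $i\ge1$. These sets are convex and invariant, they increase, and they exhaust $H$.

We claim that each $x\in K_{i+1}\setminus K_i$ has a neighbor in $K_i$. This is clear for $i=0$, so let $i\ge1$. It suffices to find a vertex $p\in K_1$ with $d(x,p)=i$, and then to step from $x$ towards $p$. If some vertex of $K_0$ is at distance $i$ from $x$, take it as $p$. Otherwise all of $K_0$ is at distance $i+1$ from $x$, and Lemma~\ref{l:proj}, applied to $B_i(x)$ and $K_0$, provides $p$.

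Let $P_i$ be the poset of nonempty invariant cliques in $K_i$. The fixed set is the order complex of $\bigcup_iP_i$. The poset $P_0$ has a greatest element, so it is enough to show that each inclusion $P_i\subseteq P_{i+1}$ is a homotopy equivalence.

Let $Q\subseteq P_{i+1}$ consist of the cliques that meet $K_i$. The map $\sigma\mapsto\sigma\cap K_i$ is a deformation retraction of $Q$ onto $P_i$. For $\tau\in P_{i+1}\setminus Q$, the poset $\{\sigma\in Q:\sigma\supseteq\tau\}$ is contractible, by the order homotopies
\[
\sigma\ \supseteq\ \tau\cup(\sigma\cap K_i)\ \subseteq\ \tau\cup\mathrm{pr}_{K_i}(\tau).
\]
By Quillen's fiber lemma \cite[Theorem~10.5]{Bj}, the inclusion $Q\subseteq P_{i+1}$ is a homotopy equivalence.
\end{proof}

\subsection{Coordinates on a bucolic graph}\label{s:coord}
Let $G$ be bucolic. A \emph{wall} is the partition of $G$ into the fibers of a prime. For a wall $i$, let $H_i$ be the graph whose vertices are its fibers, two of them being adjacent if an edge of $G$ joins them. It is isomorphic to any prime defining $i$. Write $x_i\in H_i$ for the fiber containing the vertex $x$. Automorphisms of $G$ permute the walls and induce isomorphisms between the graphs $H_i$. We include a proof of the following result of Chastand in the form we need.

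\begin{lemma}\label{l:coord}
The ends of an edge are separated by exactly one wall, namely the wall of its gated hull. Moreover, $d(x,y)=\sum_i d(x_i,y_i)$ for all vertices $x,y$.
\end{lemma}

\begin{proof}
Let $H'$ be the gated hull of an edge whose ends lie in different fibers of a prime $H$. Each fiber of $H$ that meets $H'$ does so in a proper gated subset of $H'$, hence in one vertex. The set $\pi_H(H')$ is gated and is not a singleton, so it equals $H$. Thus every fiber of $H$ contains exactly one vertex of $H'$. As the fiber is convex, this vertex is the gate in $H'$ of all vertices of the fiber. So $H$ and $H'$ define the same wall.

Now let $x'$ be a neighbor of $x$ in $I(x,y)$, and let $i$ be the wall of the edge $xx'$. Taking the gate of $y$ in the gated hull of $xx'$, we get $d(x'_i,y_i)=d(x_i,y_i)-1$. The other coordinates of $x$ and $x'$ agree. The formula follows by induction on $d(x,y)$.
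\end{proof}

So $G$ is an isometric subgraph of the weak Cartesian product of the graphs $H_i$. A triangle of this product lies in one factor. A square involves two distinct factors, since no $H_i$ contains a square. Therefore the prisms of $G$ are exactly the products of cliques of the $H_i$ whose vertices all belong to $G$.

\subsection{Proof of Theorem~\ref{t:bucolic}}

\thbucolic*

\begin{proof}
Let $G$ be the $1$-skeleton of $\bX$, and let $S$ be a nonempty finite invariant set of vertices. By Lemma~\ref{l:coord}, the set $J$ of coordinates that are nonconstant on $S$ is finite. Let $G_S$ consist of the vertices that agree with those of $S$ in all other coordinates. It is an intersection of fibers, hence gated, and it is invariant. The prism complexes of the graphs $G_S$ form a directed family with union $\bX$. So it suffices to prove that their fixed sets are contractible.

\medskip\noindent
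{\it Step 1: equations for $G_S$.} For distinct $i,j\in J$, let $R_{ij}\subseteq H_i\times H_j$ be the image of $G_S$. A nonempty row $\{b:(a,b)\in R_{ij}\}$ is the projection of a gated set to a prime. So it is a singleton or all of $H_j$, and the same applies to the columns.

The graph $G_S$ contains an edge changing the coordinate $j$, and thus contains the gated hull of that edge. Hence some row is full. Likewise some column is full. Two full rows would force all columns to be full, and conversely. So either $R_{ij}=H_i\times H_j$, or there are unique vertices $c_{ij}\in H_i$ and $c_{ji}\in H_j$ with
\[
R_{ij}=\{(a,b): a=c_{ij}\ \text{ or }\ b=c_{ji}\}.
\]
In the second case we call $i$ and $j$ \emph{linked}.

Apply the Helly property to the intersections of fibers with $G_S$. It shows that a point of $\prod_{i\in J}H_i$ belongs to $G_S$ if and only if each pair of its coordinates lies in the corresponding $R_{ij}$. Let $\bX_i$ be the clique complex of $H_i$, and for $L\subseteq J$ put
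\[
\bY(L)=\Bigl\{x\in\prod_{i\in L}\bX_i:\ x_i=c_{ij}\ \text{ or }\ x_j=c_{ji}\ \text{ for all linked } i,j\in L\Bigr\}.
\]
The prism complex of $G_S$ is $\bY(J)$. We show by induction on $|L|$ that $\bY(L)^F$ is contractible for every invariant $L\subseteq J$. Write $F_j$ for the stabilizer of $j$. By Proposition~\ref{p:wb}, $\bX_j^{F_j}$ is contractible.

If $L$ has no linked pair, then $\bY(L)^F$ is the product of the spaces $\bX_j^{F_j}$ over a set of orbit representatives. So it is contractible. Assume from now on that $L$ has a linked pair.

\medskip\noindent
{\it Step 2: a peripheral coordinate.} For an ordered linked pair $(i,j)$ in $L$, put $A_{ij}=\{x\in G_S: x_j\ne c_{ji}\}$. Choose $(i,j)$ with $A_{ij}$ minimal under inclusion. We claim that $c_{jk}=c_{ji}$ for every $k\in L$ linked to $j$.

Suppose that $c_{jk}\ne c_{ji}$. Every $x\in A_{jk}$ has $x_j=c_{jk}$, so $A_{jk}\subseteq A_{ij}$. The inclusion is strict, as is shown by a vertex with $(x_j,x_k)=(c_{jk},c_{kj})$. This contradiction proves the claim.

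Write $c_j$ for the common value of the $c_{jk}$. It is fixed by $F_j$. Each coordinate $l$ in the orbit $O$ of $j$ has the same property, with common value $c_l$.

\medskip\noindent
{\it Step 3: contracting the orbit.} Choose a strong deformation retraction of $\bX_j^{F_j}$ onto $c_j$, and transport it by $F$ to the other coordinates in $O$. Apply these homotopies simultaneously to the points of $\bY(L)^F$, leaving the coordinates outside $O$ unchanged.

The points remain $F$-fixed. An equation $x_l=c_{lk}$ that holds at the start holds throughout: either $l\notin O$ and $x_l$ does not move, or $c_{lk}=c_l$ is stationary. Hence we obtain a deformation retraction of $\bY(L)^F$ onto its subspace where $x_l=c_l$ for all $l\in O$. On this subspace every condition involving $O$ holds automatically, so it is homeomorphic to $\bY(L\setminus O)^F$. The induction hypothesis shows that $\bY(L)^F$ is contractible.

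Thus $\bX^F$ is contractible. For trivial $F$, this is the contractibility of $\bX$. In general, the prism containing a fixed point in its interior is $F$-invariant.
\end{proof}

\end{document}
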